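\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmmain}{Theorem 4.3}
\newtheorem*{corJKP}{Corollary 4.5}
\newtheorem*{corWh}{Corollary 4.6}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Milnor's invariants of derivatives of slice links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that some components of a topologically slice link have non-trivial Alexander polynomial and bound disjoint genus one Seifert surfaces which miss the other components. The slice disks single out a surgery curve on each surface. We prove that replacing these components by their surgery curves produces a link all of whose Milnor invariants vanish. Thus Kauffman's conjecture, which fails for Arf invariants and signatures, holds for Milnor's invariants, and Milnor's invariants of derivatives obstruct sliceness. It follows that the boundary links proposed by Jang, Kim and Powell cannot be slice, and that no twisted Whitehead double of a link with a non-zero Milnor invariant is slice. We also obtain obstructions for general satellites and for Seifert surfaces of higher genus.
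\end{abstract}
\maketitle

\section{Introduction}

A link in $S^3$ is \emph{slice} if its components bound disjoint locally flat disks in $B^4$. Let $F$ be a Seifert surface for a slice knot. The Seifert form of $F$ vanishes on a half rank summand of $H_1(F;\Z)$, called a \emph{metabolizer}, and a system of disjoint curves on $F$ representing a basis of a metabolizer is called a \emph{derivative}. In genus one a derivative is a single curve, called a \emph{surgery curve}. Derivatives of a boundary link are defined in the same way, with curves on different surfaces required to have linking number zero. A slice derivative can be used to surger the surfaces to disks. Kauffman conjectured conversely that a genus one Seifert surface of a slice knot carries a slice surgery curve \cite{Ka87}. When the Alexander polynomial is non-trivial, certain sums and integrals of the signatures of a surgery curve do vanish (see \cite{COT04,CHL10,GL13}). Nevertheless, Cochran and Davis found slice knots for which both surgery curves have non-zero Arf invariant and non-zero signature function \cite{CD15}.

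It is natural to ask what sliceness implies about Milnor's invariants of a derivative. Jang, Kim and Powell announced slice boundary links with genus one Seifert surfaces on which every derivative has a non-zero triple linking number, and concluded that an obstruction of this kind was unlikely to exist \cite{JKP14}. Their proof of sliceness was later found to contain an error \cite[Remark 1.6]{PP22}. Park showed that on a genus three surface the triple linking number can depend on the curves chosen to represent a metabolizer \cite{Pa16}. Park and Powell then proved that what remains of it obstructs a knot from being homotopy ribbon or doubly slice \cite{PP22}. Their argument needs the Alexander module of the knot to surject onto that of the disk, and so it does not apply to an arbitrary slice disk. In this paper we show that for links, Milnor's invariants of derivatives, of every length, obstruct sliceness itself.

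\begin{thmmain}
Let $L=L_1\cup\dots\cup L_m$ bound disjoint locally flat disks $D_1,\dots,D_m$ in $B^4$. Suppose that $L_1,\dots,L_r$ have non-trivial Alexander polynomials and bound disjoint genus one Seifert surfaces $F_1,\dots,F_r$ which miss $L_{r+1},\dots,L_m$. Let $J_i\subset F_i$ be the surgery curve of $D_i$. Then all Milnor invariants of
\[J=J_1\cup\dots\cup J_r\cup L_{r+1}\cup\dots\cup L_m\]
vanish.
\end{thmmain}

The surgery curve of a disk is defined in Section 2.1. Nothing is assumed about the disks, or about the linking numbers between curves on different surfaces. The hypothesis on Alexander polynomials cannot be dropped, and $J$ need not be slice (Remark 4.4). Taking $r=m$ gives the following.

\begin{corJKP}
Let $L$ be a boundary link whose components have non-trivial Alexander polynomials and bound disjoint genus one Seifert surfaces. If every derivative on these surfaces has a non-zero Milnor invariant, then $L$ is not slice.
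\end{corJKP}

In particular, no link with the Seifert matrix and the derivatives described in \cite[Section 5]{JKP14} is slice, so that construction cannot be repaired. The corollary also answers the question in \cite[Remark 1.5(2)]{JKP14}, on invariants of even length, in the negative for components with non-trivial Alexander polynomial.

\begin{corWh}
Let $L$ be obtained from a link $J$ by replacing one or more components by twisted Whitehead doubles, with non-zero twisting numbers and either clasp. If $L$ is slice, then all Milnor invariants of $J$ vanish.
\end{corWh}

For example, the $2$-twisted double of the Borromean rings is an algebraically slice boundary link whose components are stevedore knots, and it is not slice. In addition, we extend Corollary 4.6 to winding number zero patterns of any genus (Theorem 4.7), and we show that triple linking numbers of curves on three different surfaces obstruct sliceness in any genus (Theorem 4.8). Our results concern links. They do not settle the corresponding questions for knots of higher genus raised in \cite[Remark 1.5(4)]{JKP14} and \cite{PP22}.

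The proof constructs a Magnus expansion of the group of the slice disks. Its variables are the elements of the Alexander modules of the disks, together with free letters on which the meridians act by transcendental scalars. We have no control over the relations among variables of the first kind, so we simply make them commute. Every other monomial contains a free letter, and for this reason the obstructions to constructing the expansion vanish. The free letters also keep different surfaces apart, so that Milnor's invariants survive. Lifting a representation one stage at a time by means of generic acyclicity is an idea of Cochran, Orr and Teichner \cite{COT03}; see also \cite{St65,Le94}.

\section{Preliminaries}

Homology has rational coefficients unless others are shown.

\subsection{Slice disks and surgery curves}
Let $K$ be a knot with a slice disk $D$ and a Seifert surface $F$ whose Seifert form is non-singular. Write $c^{\pm}$ for the two push-offs of a curve $c$ on $F$. Then $c\mapsto c^+$ identifies $H_1(F)$ with $H_1(S^3-F)$, and with the rational Alexander module of $K$. The kernel of the map to the rational Alexander module of $D$ is self-annihilating for the Blanchfield form \cite[Theorem 4.4]{COT03}, so it is spanned by the push-offs of a metabolizer $H$ \cite[Lemma 5.5]{CHL10}. We call $H$ the \emph{metabolizer of $D$}. Counting dimensions, a loop in $S^3-F$ lies in this kernel exactly when it has linking number zero with all of $H$.

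In genus one, the Seifert form is non-singular exactly when $\Delta_K\neq1$. There are then two surgery curves up to isotopy and orientation. The one which generates $H$ is the \emph{surgery curve of $D$}.

The following notation is fixed for the rest of the paper. The link $L=L_1\cup\dots\cup L_m$ bounds disjoint slice disks $D_i$, and $L_1,\dots,L_r$ bound disjoint Seifert surfaces $F_i$ which miss the other components. For now the $F_i$ are arbitrary. Let $X$ be the exterior of $L$, let $W$ be the exterior of the disks, and let $\Gamma=\pi_1(W)$. The longitudes of $L$ are trivial in $\Gamma$. Let $Y$ be $X$ cut along the $F_i$, and put the base point in $Y$. Choose based meridians $\mu_1,\dots,\mu_m$ whose whiskers lie in $Y$. For $i\le r$ we name the sides of $F_i$ so that
\begin{equation}\label{hnn}
\mu_i\,c^-\mu_i^{-1}=c^+\qquad\text{for }c\in\pi_1(F_i).
\end{equation}
Linking numbers with $D_1,\dots,D_r$ give a homomorphism from $\Gamma$ to the free abelian group $\Pi$ on $t_1,\dots,t_r$. Its kernel $N$ contains every loop in $Y$. Let $R=\Q[\Pi]$.

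For $i\le r$, let $U_i$ be the rational Alexander module of the single disk $D_i$. It is finite dimensional over $\Q$, and we let $t_j$ act trivially on it for $j\ne i$. Define $u_i(\gamma)\in U_i$ to be the class of $\gamma\mu_i^{-n}$, where $n$ is the linking number of $\gamma$ with $D_i$. Then
\[u=(u_1,\dots,u_r)\colon\Gamma\longrightarrow U_1\oplus\dots\oplus U_r\]
is a crossed homomorphism which vanishes on $\mu_1,\dots,\mu_m$.

\subsection{Milnor's invariants}
We use the following form of the definition in \cite{Mi57}. Let $J$ be a link with group $\pi$ and meridians $x_1,\dots,x_m$, and suppose that its Milnor invariants of length at most $k$ vanish. Modulo the lower central subgroup $\pi_{k+1}$, each longitude is a word in the $x_j$. Under $x_j\mapsto1+X_j$ this word becomes $1+f+(\text{terms of degree}>k)$, where $f$ is homogeneous of degree $k$ in the non-commuting variables $X_j$. The coefficients of these polynomials $f$ are the Milnor invariants of length $k+1$. They are not changed by tying local knots in the components.

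\subsection{Twisted cohomology of slice disk exteriors}
Let $B$ be the wedge of the meridians $\mu_1,\dots,\mu_m$. The next lemma is a standard argument (compare \cite{Le94,COT03}).

\begin{lemma}\label{acyclic}
There is $d\in R$ with $d(1,\dots,1)\neq0$ which annihilates $H_*(W,B;R)$ and, for every $R$-module $V$, annihilates $H^*(W,B;V)$ and every crossed homomorphism $\pi_1(X)\to V$ vanishing on the $\mu_j$.
\end{lemma}

\begin{proof}
By Alexander duality $H_*(W,B)=0$. So $C_*(W,B;R)$, which is equivalent to a finite free complex, is contractible after localizing at the augmentation ideal. Clearing denominators, multiplication by some element with non-zero augmentation is null-homotopic. The crossed homomorphisms in question are the $R$-linear maps $H_1(X,B;R)\to V$. Since $H_1(X,B)=0$, Nakayama's lemma gives an element with non-zero augmentation which annihilates $H_1(X,B;R)$. Let $d$ be the product of the two elements.
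\end{proof}

Since $B$ is a graph, $d$ also annihilates $H_2(W;R)$ and $H^2(W;V)$.

\begin{lemma}\label{cup}
Let $\alpha\colon\Gamma\to E$ and $\alpha'\colon\Gamma\to E'$ be crossed homomorphisms to $R$-modules. Suppose that $d$ acts injectively on $E\otimes_\Q E'$, where $\Pi$ acts diagonally. If $\gamma,\delta\in N$ commute, then $\alpha(\gamma)\otimes\alpha'(\delta)=\alpha(\delta)\otimes\alpha'(\gamma)$.
\end{lemma}

\begin{proof}
The difference of the two sides is the value of $\alpha\cup\alpha'\in H^2(W;E\otimes E')$ on a torus mapped to $W$ by $\gamma$ and $\delta$. Hence it is annihilated by $d$.
\end{proof}

\section{A Magnus expansion for slice disk groups}

Let $\K=\Q(z_1,\dots,z_r)$, let $U=\K\otimes(U_1\oplus\dots\oplus U_r)$, and let $S$ be the symmetric algebra of $U$. Let $Z$ be the $\K$-vector space with basis $p_1,\dots,p_r,q_{r+1},\dots,q_m$. We call these basis elements the \emph{free letters}. The free product of $S$ with the free algebra on these letters is
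\[\bigoplus_{s\ge0}S\otimes Z\otimes S\otimes\dots\otimes Z\otimes S\qquad(s\text{ factors }Z).\]
Give $U$ and $Z$ degree one, and let $\A$ be the completion by degree. Let $I\subset\A$ be the closed ideal generated by $Z$, and let $I_n$ be its part of degree $n$.

The group $\Pi$ acts on $\A$ by algebra automorphisms: it already acts on $U$, and we let $t_j$ multiply each free letter by $z_j$. On the span of the monomials of a given degree with $s$ free letters, $t_j$ acts as $z_j^s$ times an invertible rational matrix. These matrices commute and their eigenvalues are algebraic over $\Q$. For $s\ge1$ the $z_j^s$ are algebraically independent, so
\begin{equation}\label{generic}
\text{every non-zero element of $R$ acts invertibly on each $I_n$.}
\end{equation}
Let $G=(1+\A_{>0})\rtimes\Pi$, and put $g_i=1+p_i$.

\begin{proposition}\label{rho}
There is a homomorphism $\rho\colon\Gamma\to G$, lifting $\Gamma\to\Pi$, such that
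\begin{enumerate}
\item the first coordinate of $\rho(\gamma)$ is $\exp u(\gamma)$ modulo $I$;
\item $\rho(\mu_i)=g_it_ig_i^{-1}$ for $i\le r$, and $\rho(\mu_l)=1+q_l$ for $l>r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_n$ be the quotient of $G$ by $1+\prod_{k>n}I_k$, so that $G=\varprojlim G_n$. Since $S$ is commutative, (1) defines a homomorphism $\Gamma\to G_0$. It satisfies (2) because $u$ vanishes on the meridians. The kernel of $G_n\to G_{n-1}$ is the abelian group $I_n$, on which $G_{n-1}$ acts through $\Pi$. Given $\Gamma\to G_{n-1}$ satisfying (2), the obstruction to lifting $W\to BG_{n-1}$ to $BG_n$, with the lift on $B$ prescribed by (2), lies in $H^2(W,B;I_n)$. This group vanishes by Lemma \ref{acyclic} and \eqref{generic}.
\end{proof}

For $\gamma\in N$ we regard $\rho(\gamma)$ as an element of $\A$.

\begin{lemma}\label{commute}
Suppose that $\gamma,\delta\in N$ commute, that $u(\gamma)\ne0$, and that $u(\delta)=0$. Then $\rho(\delta)=1$.
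\end{lemma}

\begin{proof}
We have $\rho(\delta)-1\in I$. Suppose it is non-zero, and let $b$ be its part of lowest degree. Then $b$ commutes with the degree one part of $\rho(\gamma)$, which lies in $u(\gamma)+Z$. Let $b'$ consist of the terms of $b$ with the fewest free letters, say $s\geq1$ of them. Comparing terms with $s$ free letters gives $u(\gamma)b'=b'u(\gamma)$. The space $S\otimes Z\otimes\dots\otimes Z\otimes S$ is a free module over the domain $S\otimes S$, acting on the two outer factors, and we have shown that $u(\gamma)\otimes1-1\otimes u(\gamma)$ annihilates $b'$. This is a contradiction.
\end{proof}

We also need a second grading. Give $U$ and the $q_l$ \emph{weight} one, and the $p_i$ weight zero. Let $\tau_i$ denote conjugation by $\rho(\mu_i)$, that is,
\[\tau_i(y)=g_i\;t_i(g_i^{-1}yg_i)\;g_i^{-1}.\]

\begin{lemma}\label{linear}
For $\gamma\in\pi_1(Y)$ we have $\rho(\gamma)=1+\varphi(\gamma)+(\text{terms of weight}\ge2)$, where $\varphi(\gamma)$ has weight one and $\varphi$ is linear on $H_1(Y)$. Moreover:
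\begin{enumerate}
\item the component of $\varphi(\gamma)$ in $U$ is $u(\gamma)$, and $\varphi(\mu_l)=q_l$ for $l>r$;
\item $\varphi(c^+)=\tau_i\varphi(c^-)$ for $c\in H_1(F_i)$;
\item if $\Delta(\tau_i)\varphi(\gamma)=0$ for some non-zero $\Delta\in\Q[t]$, then $\varphi(\gamma)=g_iu(\gamma)g_i^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_0$ be the weight zero part of $\rho$, restricted to $\pi_1(X)$. Recording crossings with the $F_i$ maps $\pi_1(X)$ to the free group on $\mu_1,\dots,\mu_r$ and kills $\pi_1(Y)$. Following this map by $\mu_i\mapsto g_it_ig_i^{-1}$ gives a homomorphism $\rho_0'$ which agrees with $\rho_0$ on all the meridians. If $\rho_0$ and $\rho_0'$ agree in degrees below $n$, their difference in degree $n$ is a crossed homomorphism to $I_n$ vanishing on the meridians. It is zero by Lemma \ref{acyclic} and \eqref{generic}. Thus $\rho_0=\rho_0'$ is trivial on $\pi_1(Y)$, and the first assertion follows.

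Part (1) follows from Proposition \ref{rho}, and (2) from \eqref{hnn}. In (3), $\Delta(t_i)$ annihilates $g_i^{-1}\varphi(\gamma)g_i$. By \eqref{generic} this element lies in $U$, so it equals $u(\gamma)$.
\end{proof}

Although the elements of $U$ commute, their conjugates by different $g_i$ are free. This is what allows $\A$ to detect Milnor's invariants.

\begin{lemma}\label{detect}
Let $J$ be an $m$-component link, and let $\bar\rho$ be a homomorphism from $\pi_1(S^3-J)$ to the group of elements of $\A$ with weight zero part $1$. Suppose that $\bar\rho$ kills the longitudes, and let $\bar\varphi$ be its weight one part. Suppose that there are a basis $b_1,\dots,b_m$ of $H_1(S^3-J)$ and signs $\epsilon_1,\dots,\epsilon_r$ such that $\bar\varphi(b_l)=q_l$ for $l>r$, and
\[\bar\varphi(b_i)=g_i(v_i+e_i)g_i^{-1}+(\text{terms containing some }q_l)\qquad\text{for }i\le r.\]
Here $v_1,\dots,v_r\in U_1\oplus\dots\oplus U_r$ are linearly independent, and the coefficients of the $e_i$ are rational functions of $w=(z_1^{\epsilon_1},\dots,z_r^{\epsilon_r})$ which are regular and zero at $w=0$. Then all Milnor invariants of $J$ vanish.
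\end{lemma}

\begin{proof}
Suppose that the first non-zero invariant has length $k+1$, and let $f\ne0$ be one of the polynomials in Section 2.2. The homomorphism $\bar\rho$ sends $\pi_{k+1}$ to elements of the form $1+(\text{weight}>k)$. The weight $k$ part of the image of the longitude is therefore $f(\bar\varphi(x_1),\dots,\bar\varphi(x_m))$, and this is zero. After a rational linear change of variables, we have $f(\bar\varphi(b_1),\dots,\bar\varphi(b_m))=0$ with $f\neq0$.

Let $f'$ consist of the terms of $f$ of greatest total degree in $X_1,\dots,X_r$. Take the terms of the last equation with the most factors from $U$, and set $w=0$. We obtain
\begin{equation}\label{relation}
f'(g_1v_1g_1^{-1},\dots,g_rv_rg_r^{-1},q_{r+1},\dots,q_m)=0.
\end{equation}
Extend $v_1,\dots,v_r$ to a basis of $U$, and use the resulting monomials to take coefficients in $\A$. Given a word $\omega$ in the $X_j$, form a monomial $\hat\omega$ by replacing each maximal run $X_i^n$ with $i\le r$ by $p_iv_i^n$, and each $X_l$ with $l>r$ by $q_l$.

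Under the substitution in \eqref{relation}, a word $\omega'$ expands into monomials obtained from $\omega'(v,q)$ by inserting letters $p_j$. Each commutative block of $\hat\omega$ is a power of a single $v_i$, so $\hat\omega$ can occur only when $\omega'=\omega$. In that case it occurs with coefficient $1$, since $p_i$ has coefficient $1$ in $g_i$ and in $g_j^{-1}g_i$ for $j\ne i$. Hence the coefficient of $\hat\omega$ in \eqref{relation} is the coefficient of $\omega$ in $f'$. This gives $f'=0$, a contradiction.
\end{proof}

\section{Main theorem and applications}

In the first two lemmas, the $F_i$ have genus one, $\Delta_{L_i}\ne1$ for $i\le r$, and $J_i$ is the surgery curve of $D_i$. Choose a curve $a_i\subset F_i$ which meets $J_i$ once. The commutator $[a_i^\pm,J_i^\pm]$ is a longitude of $L_i$, so the images of $\pi_1(F_i^+)$ and $\pi_1(F_i^-)$ in $\Gamma$ are abelian. By Section 2.1 there are non-zero $\bar u_i\in U_i$ with
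\begin{equation}\label{ulk}
u(\gamma)=\sum_{i\le r}\lk(\gamma,J_i)\,\bar u_i\qquad\text{for }\gamma\in\pi_1(Y).
\end{equation}
Since the Seifert form is non-singular, $\lk(a_i^\pm,J_i)\neq0$.

\begin{lemma}\label{higher}
If $\lk(J_i,J_j)=0$ for $i<j\le r$, then all Milnor invariants of $J=J_1\cup\dots\cup J_r\cup L_{r+1}\cup\dots\cup L_m$ vanish.
\end{lemma}

\begin{proof}
By \eqref{ulk}, $u(J_i^\pm)=0$ and $u(a_i^\pm)\ne0$. Lemma \ref{commute} gives $\rho(J_i^\pm)=1$.

Let $M_J$ be the zero surgery on $J$. Zero surgery on $J_i$ turns $F_i\times[-1,1]$ into a genus two handlebody in which $J_i^+$ and $J_i^-$ bound a complete system of disks. So $\pi_1(M_J)$ is the quotient of $\pi_1(Y)$ by the $J_i^\pm$ and the longitudes of $L_{r+1},\dots,L_m$. Hence $\rho$ induces a homomorphism $\bar\rho$ on $\pi_1(S^3-J)$ which kills the longitudes and agrees with $\rho$ on $\pi_1(Y)$. We check the remaining hypothesis of Lemma \ref{detect}.

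Let $\varphi_U$ be the part of $\varphi$ containing no $q_l$. It factors through $H_1(S^3-J)$ and vanishes on $\mu_l$ for $l>r$. So $\varphi_U(\gamma)$ is a linear function of
\[\Lambda(\gamma)=(\lk(\gamma,J_1),\dots,\lk(\gamma,J_r))\in\Q^r.\]
Up to sign, the vectors $\Lambda(a_i^+)-\Lambda(a_i^-)$ form the standard basis. By multilinearity of the determinant, there are signs $\epsilon_i$ such that the vectors $\Lambda(a_i^{\epsilon_i})$ form a basis. Put $b_i=a_i^{\epsilon_i}$ for $i\le r$ and $b_l=\mu_l$ for $l>r$. These form a basis of $H_1(S^3-J)$, and the $v_i=u(b_i)$ with $i\le r$ are linearly independent by \eqref{ulk}.

Write $\Lambda(a_i^{-\epsilon_i})=\sum_jc_{ij}\Lambda(b_j)$ with $c_{ij}\in\Q$, and put $y_i=g_i^{-1}\varphi_U(b_i)g_i$. Lemma \ref{linear}(2) says that
\[y_i=t_i^{\epsilon_i}\Big(\sum_{j\le r}c_{ij}\,g_i^{-1}g_j\,y_j\,g_j^{-1}g_i\Big).\]
Let $y_i^{[s]}$ be the part of $y_i$ with $s$ free letters, so that $y_i^{[0]}=v_i$. With $w_i=z_i^{\epsilon_i}$, the equations for $s\ge1$ read
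\[y_i^{[s]}=w_i^s\,T_{i,s}\Big(\sum_jc_{ij}\,y_j^{[s]}+\eta_{i,s}\Big).\]
Here $T_{i,s}$ is a rational matrix, and $\eta_{i,s}$ is a $\Q$-linear function of the $y_j^{[s']}$ with $s'<s$. This is a finite linear system for the $y_i^{[s]}$, whose matrix is the identity at $w=0$. By induction on $s$, its solution is regular and zero at $w=0$. So Lemma \ref{detect} applies with $e_i=y_i-v_i$.
\end{proof}

Next we show that the hypothesis of Lemma \ref{higher} always holds.

\begin{lemma}\label{linking}
We have $\lk(J_i,J_j)=0$ for $i<j\le r$.
\end{lemma}

\begin{proof}
Passing to a sublink, we may assume that $m=r=2$. Suppose that $\ell=\lk(J_1,J_2)$ is non-zero. Let $K_i$ be the other surgery curve on $F_i$, and put
\[\ell'=\lk(K_1,K_2),\qquad n_i^\pm=\lk(K_i^\pm,J_i)\ne0,\qquad\lambda_i=n_i^+/n_i^-.\]
The roots of $\Delta_{L_i}$ are $\lambda_i^{\pm1}$, so $\lambda_i\ne\pm1$.

\smallskip
\emph{Step 1. We have $\lk(J_1,K_2)=\lk(K_1,J_2)=0$.}
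The hypothesis of Lemma \ref{higher} is empty when $r=1$, so $\bar\mu(1122)$ vanishes for the link $J_1\cup L_2$. Up to sign this is the Sato--Levine invariant $\lk(c,c^+)$, where $c$ is the intersection of $F_2$ with a Seifert surface for $J_1$ missing $L_2$ (see \cite{Co85,Co90}). The class $c\in H_1(F_2)$ satisfies $c\cdot x=\pm\lk(x,J_1)$ for all $x\in H_1(F_2)$. Since $\lk(c,c^+)=0$ and $c\cdot J_2\neq0$, it is a multiple of $K_2$. Hence $\lk(K_2,J_1)=0$. The other equality follows by symmetry.

\smallskip
\emph{Step 2. The Alexander module.}
Let $M=\partial W$. The longitudes of $L$ are commutators of loops in $Y$, so $H_1(M;R)=H_1(X;R)$. By the Mayer--Vietoris sequence, the torsion submodule $T$ of this module is $R\otimes H_1(Y)$ modulo the relations $t_ic^-=c^+$ for $c\in H_1(F_i)$.

By Step 1, the classes $K_1^\pm$ and $J_2^\pm$ lie in the plane of $H_1(Y)$ which links neither $K_1$ nor $J_2$. The classes $J_1^\pm$ and $K_2^\pm$ lie in the complementary plane which links neither $J_1$ nor $K_2$. So $T=T_1\oplus T_2$. Using linking numbers with $J_1$ and $K_2$ as coordinates on the first plane, $K_1^\pm=(n_1^\pm,\ell')$ and $J_2^\pm=(\ell,n_2^\mp)$. As $\ell\ne0$, the classes $J_2^\pm$ span this plane. Therefore $T_1\cong R/(f)$ is generated by $J_2^+$, where
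\[f=n_1^-n_2^+(t_1-\lambda_1)(t_2-\lambda_2^{-1})-\ell\ell'(t_1-1)(t_2-1)\]
is the determinant of the two relations. In the same way $T_2\cong R/(\bar f)$ is generated by $J_1^+$, where the bar inverts $t_1$ and $t_2$. At the point $(1,\lambda_2^{-1})$ the polynomial $f$ vanishes and $\bar f$ does not. At $(\lambda_1^{-1},1)$ the reverse holds.

For an irreducible factor $h$ of $f\bar f$, we say that $T$ \emph{dies at $h$} if the map $T\to H_1(W;R)$ is zero after localizing at $(h)$.

\smallskip
\emph{Step 3. If $h$ vanishes at $(1,\lambda_2^{-1})$ or at $(\lambda_1^{-1},1)$, then $T$ dies at $h$.}
Let $\alpha$ be the universal crossed homomorphism from $\Gamma$ to the finitely generated module $P=H_1(W,\mathrm{pt};R)$. On $N$ it is the Hurewicz map to $H_1(W;R)\subset P$. Let $\mathfrak m\subset R$ be the ideal of the point $(1,\lambda_2^{-1})$, and let $E=P/\mathfrak m^kP$. Let $E'$ be the generalized $\lambda_2$-eigenspace of $t_2$ on $U_2$. It contains $\bar u_2$, by \eqref{hnn} and \eqref{ulk}. Let $\alpha'$ be the projection of $u_2$ to $E'$.

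Both $t_1$ and $t_2$ are unipotent on $E\otimes E'$, so $d$ is invertible there. Lemma \ref{cup} gives
\[\alpha(J_2^+)\otimes\alpha'(a_2^+)=\alpha(a_2^+)\otimes\alpha'(J_2^+)=0.\]
Thus $J_2^+\in\mathfrak m^kP$ for every $k$. By Krull's intersection theorem, $J_2^+$ vanishes in $P_{\mathfrak m}$. Since $J_2^+$ generates $T_{\mathfrak m}$, this proves the first case. The second is symmetric.

\smallskip
\emph{Step 4. The module $T$ does not die at both $h$ and $\bar h$.}
Use coefficients in the principal ideal domain $R'$ obtained by inverting all elements prime to $h\bar h$. The map $H_2(W,M)\to H_1(M)$ is Poincar\'e dual to $H^2(W)\to H^2(M)$. Since $H_2(W)$ is torsion, the latter map is the composition
\[\Ext^1(H_1(W),R')\longrightarrow\Ext^1(T\otimes R',R')\subset H^2(M).\]
If $T$ died at $h$ and $\bar h$, this would be zero. Then $H_1(M)\to H_1(W)$ would be injective while killing $T\otimes R'\ne0$, which is absurd.

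\smallskip
\emph{Step 5. Conclusion.}
If $\ell'\ne0$, then $f$ is irreducible, and $T$ dies at both $f$ and $\bar f$ by Step 3. This contradicts Step 4.

So $\ell'=0$. By Steps 3 and 4, $T$ does not die at $h_1=t_1-\lambda_1$ or at $h_2=t_2-\lambda_2$. After localizing at $h_1$, the module $T$ is generated by $K_1^+=(n_1^+,0)$, and $J_1^+$ is zero. After localizing at $h_2$, it is generated by $J_1^+$. Let $\alpha_i$ be the image of $\alpha$ in $E_i=P_{(h_i)}/h_i^kP_{(h_i)}$. For large $k$ we have
\[\alpha_1(K_1^+)\ne0,\qquad\alpha_1(J_1^+)=0,\qquad\alpha_2(J_1^+)\neq0.\]
The module $E_1\otimes_\Q E_2$ has a finite filtration whose quotients are copies of the domain $\Q(t_2)\otimes_\Q\Q(t_1)$. On these, $d$ acts by the non-zero element $d(\lambda_1\otimes t_1,\,t_2\otimes\lambda_2)$. So $d$ is injective on $E_1\otimes E_2$. Since $K_1^+$ and $J_1^+$ commute in $\Gamma$, this contradicts Lemma \ref{cup}.
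\end{proof}

Lemmas \ref{higher} and \ref{linking} together prove the main theorem.

\begin{theorem}\label{main}
Let $L=L_1\cup\dots\cup L_m$ bound disjoint locally flat disks $D_1,\dots,D_m$ in $B^4$. Suppose that $L_1,\dots,L_r$ have non-trivial Alexander polynomials and bound disjoint genus one Seifert surfaces $F_1,\dots,F_r$ which miss $L_{r+1},\dots,L_m$. Let $J_i\subset F_i$ be the surgery curve of $D_i$. Then all Milnor invariants of $J_1\cup\dots\cup J_r\cup L_{r+1}\cup\dots\cup L_m$ vanish. \qed
\end{theorem}

\begin{remark}
The hypothesis on Alexander polynomials is needed. The untwisted Whitehead double of the Whitehead link is slice \cite{Fr88}, while each derivative on its standard surfaces is a Whitehead link, which has $\bar\mu(1122)\ne0$. Also, the conclusion cannot be improved to sliceness, as one sees from split unions of the knots in \cite{CD15}.
\end{remark}

\begin{corollary}
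Let $L$ be a boundary link whose components have non-trivial Alexander polynomials and bound disjoint genus one Seifert surfaces. If every derivative on these surfaces has a non-zero Milnor invariant, then $L$ is not slice.
\end{corollary}

\begin{proof}
If $L$ is slice, then by Theorem \ref{main} the surgery curves of its slice disks form a derivative whose Milnor invariants vanish.
\end{proof}

The Seifert matrix in \cite[Section 5]{JKP14} is a block sum of copies of $\left(\begin{smallmatrix}3&2\\1&0\end{smallmatrix}\right)$, so each component there has Alexander polynomial $(2t-1)(t-2)$ and the corollary applies.

\begin{corollary}
Let $L$ be obtained from a link $J$ by replacing one or more components by twisted Whitehead doubles, with non-zero twisting numbers and either clasp. If $L$ is slice, then all Milnor invariants of $J$ vanish.
\end{corollary}

\begin{proof}
The $k$-twisted double of a component bounds a genus one surface inside a tubular neighborhood of that component. Its Seifert matrix $\left(\begin{smallmatrix}\pm1&1\\0&k\end{smallmatrix}\right)$ is non-singular, and the second band follows the companion. A surgery curve has a primitive class $(x,y)$ with $\pm x^2+xy+ky^2=0$, which forces $y=\pm1$. So it runs once over the second band, and it is the core of the neighborhood with a local knot tied in it. Now apply Theorem \ref{main}.
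\end{proof}

The same method handles patterns of any genus. For a pattern $Q\subset S^1\times D^2$ of winding number zero, let $Q(O)$ be the satellite of the unknot. Let $\eta$ be the class of the meridian of the solid torus in the rational Alexander module of $Q(O)$, and let $\mathrm{Bl}$ be the Blanchfield form.

\begin{theorem}
Let $J=J_1\cup\dots\cup J_m$ be a link with vanishing pairwise linking numbers, and let $Q_1,\dots,Q_r$ be patterns of winding number zero with $\mathrm{Bl}(\eta_i,\eta_i)\ne0$. If
\[L=Q_1(J_1)\cup\dots\cup Q_r(J_r)\cup J_{r+1}\cup\dots\cup J_m\]
is slice, then all Milnor invariants of $J$ vanish.
\end{theorem}

\begin{proof}
Choose $F_i$ inside the solid torus $V_i$ around $J_i$, so that the exterior of $J$ lies in $Y$. Let $\eta_i$ and $\ell_i$ be the meridian and longitude of $V_i$. The knots $L_i$ and $Q_i(O)$ have the same Blanchfield form, and the kernel associated with $D_i$ is self-annihilating. So $v_i=u(\eta_i)$ is a non-zero element of $U_i$. The curve $\ell_i$ links no curve on any $F_j$, so $u(\ell_i)=0$. By Lemma \ref{commute}, $\rho(\ell_i)=1$. Thus $\rho$ kills all the longitudes of $J$.

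The map $\varphi$ on $H_1(V_i-F_i)$ kills $\ell_i$ and satisfies Lemma \ref{linear}(2). It therefore induces a map on the Alexander module of $Q_i(O)$ which intertwines $t$ with $\tau_i$. By Lemma \ref{linear}(3), $\varphi(\eta_i)=g_iv_ig_i^{-1}$. Now Lemma \ref{detect} applies with $e_i=0$.
\end{proof}

By \cite{Pa16}, the triple linking number of three curves on one surface is in general not determined by their homology classes. Curves on different surfaces behave quite differently.

\begin{theorem}
Let $L_1\cup L_2\cup L_3$ be a slice link bounding disjoint Seifert surfaces $F_1,F_2,F_3$ of any genus. Suppose that their Seifert forms are non-singular, and that curves on different surfaces have linking number zero. Let $H_i$ be the metabolizer of $D_i$. Then $\bar\mu_{J_1\cup J_2\cup J_3}(123)=0$ for all simple closed curves $J_i\subset F_i$ with $[J_i]\in H_i$.
\end{theorem}

\begin{proof}
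We have $H_1(Y)=A_1\oplus A_2\oplus A_3$, where $A_i$ consists of the classes which link only $F_i$. The push-offs of curves on $F_i$ lie in $A_i$, which is the rational Alexander module of $L_i$. By Lemma \ref{linear}(2) and (3), $\varphi=\sum_ig_iu_ig_i^{-1}$. From now on we set $p_1=p_2=0$.

For $j=2,3$, Section 2.1 gives a functional $\kappa_j$ on $U_j$ with $\kappa_ju_j(\gamma)=\lk(\gamma,J_j)$ for $\gamma\in\pi_1(Y)$. Let $\psi(\gamma)$ be the weight two part of $\rho(\gamma)$, and let $\theta(\gamma)\in\K$ be the result of applying $\kappa_2\otimes\kappa_3$ to its component in $U_2\,p_3\,U_3$. Then
\[\theta(\gamma\delta)=\theta(\gamma)+\theta(\delta)+\lk(\gamma,J_2)\lk(\delta,J_3).\]
The coefficient $\theta_0(\gamma)$ of $X_2X_3$ in the Magnus expansion for the link $J_2\cup J_3$ satisfies the same identity. So $\theta-\theta_0$ is linear on $H_1(Y)$. For $c\in\pi_1(F_1)$, each of $\theta(c^\pm)$ and $\theta_0(c^\pm)$ is additive in $c$, and $\theta_0(c^+)=\theta_0(c^-)$. The triple linking number is $\theta_0(J_1^+)$.

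Choose generators $a_k,b_k$ of $\pi_1(F_1)$ such that $\prod_k[a_k,b_k]$ is the boundary and the $b_k$ span $H_1$. We have $\varphi(b_k^\pm)=0$, and the longitude of $L_1$ is trivial in $\Gamma$. In weight three this gives
\[\sum_k\big(u_1(a_k^\pm)\psi(b_k^\pm)-\psi(b_k^\pm)u_1(a_k^\pm)\big)=0.\]
Take the component in $(U_1U_2)\,p_3\,U_3$. For either sign the $u_1(a_k^\pm)$ are linearly independent, so $\theta(b_k^\pm)=0$ for all $k$. Consequently $\theta-\theta_0$ vanishes on $c^+-c^-$ for every $c\in H_1$. By dimension, these classes span the subspace of $A_1$ which does not link $H_1$, and this subspace contains $J_1^+$. Hence $\theta_0(J_1^+)=\theta(J_1^+)=0$.
\end{proof}

We close with two remarks.

\begin{remark}$ $
\begin{enumerate}
\item Only the homology of $B^4$ was used. All the results hold for locally flat disks in an integral homology ball bounded by $S^3$.
\item The argument says nothing about untwisted Whitehead doubles. There $u$ vanishes on the Seifert surfaces, and Lemma \ref{commute} does not apply.
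\end{enumerate}
\end{remark}

\end{document}
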